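\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dr}{\partial_r}
\newcommand{\dvh}{\mathrm{div}_h\,}
\newcommand{\nablah}{\nabla_h}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bE}{\mathbb E}
\newcommand{\ueff}{\mathfrak u}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}

\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\paragraph{Proof}}{\par\hfill$\square$\par}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global Well-Posedness of the Compressible Primitive Equations with Degenerate Viscosities for Large Axisymmetric Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional compressible primitive equations, with viscosity proportional to the density, have a unique global strong solution for arbitrarily large axisymmetric data with positive Lipschitz density. In particular, no vacuum forms in finite time. The flow may have swirl and arbitrary vertical shear. The Coriolis force is allowed, and so is gravity in the isothermal case. The horizontal domain is a disc or an annulus, and the viscous stress is given by the horizontal velocity gradient or by its symmetric part. For the symmetric stress on the disc, we require that there be no swirl and no rotation. The proof combines a pointwise bound of the velocity, which does not depend on the lower bound of the density, with a scale-invariant local version of the Cao--Titi estimates.
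\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The compressible primitive equations}

This work concerns the regularity of large solutions to the system
\begin{equation*}\tag{CPE}\label{CPE}
\begin{cases}
\dt\rho+\dvh(\rho v)+\dz(\rho w)=0,\\
\dt(\rho v)+\dvh(\rho v\otimes v)+\dz(\rho wv)+f\rho v^\perp+\nablah P
=\dvh(\rho\,\cT v)+\dz(\rho\,\dz v),\\
\dz P=-g\rho,\qquad P=\rho^\gamma,
\end{cases}
\end{equation*}
in the cylinder $\Omega=D\times(0,1)$. Here $\rho$ is the density, $v\in\mathbb R^2$ and $w\in\mathbb R$ are the horizontal and vertical velocities, and $v^\perp=(-v_2,v_1)$. The subscript $h$ refers to the horizontal variable $x\in D$. The constants $f\in\mathbb R$ and $g\ge0$ are the Coriolis parameter and the gravitational acceleration. The base $D$ is either the unit disc, in which case we set $r_0=0$, or an annulus $\{r_0<|x|<1\}$ with $r_0>0$. We treat the two usual viscous stresses,
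\[
\cT v=\mathcal D(v):=\tfrac12\bigl(\nablah v+(\nablah v)^\top\bigr)
\qquad\text{and}\qquad \cT v=\nablah v,
\]
and we impose
\begin{equation}\label{bc}
v=0\ \text{ on }\partial D\times(0,1),\qquad \dz v=0,\ \ w=0\ \text{ on }\{z=0,1\}.
\end{equation}

We assume that either $g=0$ and $\gamma\ge1$, or $g>0$ and $\gamma=1$. In both cases a positive density is a function of $(x,t)$ times $e^{-gz}$. As in \cite{ENS}, introduce
\[
z'=\int_0^ze^{-gy}\,dy\Big/\int_0^1e^{-gy}\,dy,\qquad
\rho'=e^{gz}\rho,\qquad w'=\frac{dz'}{dz}\,w,\qquad b=\Bigl(\frac{dz'}{dz}\Bigr)^2 .
\]
After dropping the primes, \eqref{CPE} becomes
\begin{equation*}\tag{CPE'}\label{CPE'}
\begin{cases}
\dt\rho+\dvh(\rho v)+\dz(\rho w)=0,\\
\rho\bigl(\dt v+v\cdot\nablah v+w\dz v+fv^\perp\bigr)+\nablah\rho^\gamma
=\dvh(\rho\,\cT v)+\rho\,\dz(b\,\dz v),\\
\dz\rho=0,
\end{cases}
\end{equation*}
with the same boundary conditions. We study \eqref{CPE'} for any $\gamma\ge1$ and any smooth positive function $b$ on $[0,1]$. For $f=0$, $b=1$ and $\cT v=\mathcal D(v)$, these are the equations considered by Liu and Titi \cite{LT19}.

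The mathematical theory of the primitive equations starts with Lions, Temam and Wang \cite{LTW}. For the incompressible model, Cao and Titi \cite{CT} proved that strong solutions are global for data of any size. For the compressible model, most large-data results concern weak solutions. With degenerate viscosities, their stability was studied in \cite{ENS}, and their existence was proved in \cite{LT19} and, with a damping term, in \cite{WDJ}. With constant viscosities and $\gamma>2$, existence was recently proved by Hieber and Mucha \cite{HM}. In three dimensions, strong solutions are known locally in time, and globally near an equilibrium or near an incompressible flow \cite{LT21,LT20,HIRZ}.

Two recent results are the closest to ours. Hieber, Jiu, Ma and Z\"ochling \cite{HJMZ} prove global well-posedness for large data in a vertical slice, with constant viscosities; see also \cite{GK}. Huang, Lei and Meng \cite{HLM} prove it for axisymmetric solutions of the two-dimensional viscous shallow water equations, which are the $z$-independent solutions of \eqref{CPE'} with $f=0$. Their work follows the one-dimensional results \cite{Has,CDNP} and the radial results \cite{CZZ,HMZ}. To our knowledge, global regularity for large data has been open for \eqref{CPE'} as soon as the velocity depends on $z$. It has also been open for axisymmetric flows of the compressible primitive equations with constant viscosities, which we do not consider.

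We establish global well-posedness for axisymmetric flows of \eqref{CPE'}. The main task is to exclude vacuum, where the viscosity vanishes. The known tool for this is the effective velocity of Bresch and Desjardins \cite{BD}, which in the $z$-independent case obeys a transport equation with no derivative of the velocity in its source. Vertical shear destroys this property. If $u$ is the radial velocity and a bar denotes the vertical average, the equation acquires the term $\dr R$, where $R=\overline{(u-\overline u)^2}$ is the Reynolds stress. This term has no sign, and the equation of $u$ contains the vertical velocity, which itself involves $\nablah\log\rho$. Let $X=\sup|\nablah\log\rho|$. To close the estimates, we bound $\dr R$ \emph{linearly} in $X$. The constant must not depend on $\inf\rho$, which may be exponentially small in $X$.

There are two steps. First, we bound $v$ pointwise, independently of $X$ and $\inf\rho$. We use a De Giorgi iteration in which the smallness of $P/\rho$ near vacuum makes up for the loss of ellipticity. Second, we show that a bounded solution satisfies uniform $H^2$ estimates on every column of width $\ell=1/X$, over times of length $\ell^2$. It follows that $\dr R$ is of size $1/\ell=X$ on average along each trajectory.

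Several ingredients are borrowed. Estimating $\dz v$ before $\nablah v$ is the strategy of \cite{CT}, and doing so with a bound of $\norm{v}{L^\infty}$ goes back to \cite{CLT}. From \cite{HLM} we take the use of the radial component of the effective velocity and of the sign of the centrifugal force, and the idea of closing with an inequality that is linear in a running supremum. De Giorgi iterations were applied to the density of approximate solutions in \cite{LX,LT19}.

Our result falls short of a full analogue of \cite{CT}. We do not remove the symmetry assumption; doing so would in particular settle the global regularity of the two-dimensional viscous shallow water equations. For the symmetric stress on the disc, in the presence of swirl, we only obtain a continuation criterion (Remark \ref{rmk:swirl}), whereas \cite{HLM} covers this case for $z$-independent flows. Finally, our bounds are not uniform in time.

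The main theorem is stated in the next subsection. Section \ref{sec:local} constructs local solutions. Section \ref{sec:uniform} contains the estimates that are independent of the lower bound of the density, and section \ref{sec:global} bounds the density gradient. The proof is completed in section \ref{sec:proof}.

\subsection{Preliminaries and the main theorem}

Integrals without a domain are over $\Omega$, and $\nabla=(\nablah,\dz)$. We write $\norm{\cdot}{p}$ for the norm of $L^p(\Omega)$ and $\norm{\cdot}{p,2}$ for that of $L^p(D;L^2(0,1))$. The two-dimensional Sobolev inequalities, applied to $x\mapsto\norm{G(x,\cdot)}{L^2(0,1)}$, give
\begin{equation}\label{sob}
\begin{aligned}
\norm{G}{4,2}^2&\le C\norm{G}{2}\bigl(\norm{G}{2}+\norm{\nablah G}{2}\bigr),\\
\norm{G}{p,2}&\le C\sqrt p\,\bigl(\norm{G}{2}+\norm{\nablah G}{2}\bigr),\qquad 2\le p<\infty .
\end{aligned}
\end{equation}
Set $\overline v=\int_0^1v\,dz$, $\widetilde v=v-\overline v$ and $\varphi=\log\rho$. Then \eqref{CPE'} is equivalent to
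\begin{align}
&\dt\varphi+\overline v\cdot\nablah\varphi+\dvh\overline v=0,\label{eq:phi}\\
&w=-\dvh Z-Z\cdot\nablah\varphi,\qquad Z:=\int_0^z\widetilde v\,dz',\label{eq:w}\\
&\dt v+Av=\cN:=-v\cdot\nablah v-w\dz v-fv^\perp-\gamma\rho^{\gamma-1}\nablah\varphi+\cT v\,\nablah\varphi,\label{eq:v}
\end{align}
where $Av=-\dvh\cT v-\dz(b\,\dz v)$. On the domain
\[
\mathrm{Dom}(A)=\{v\in H^2(\Omega): v\text{ satisfies \eqref{bc}}\},
\]
the operator $A$ is self-adjoint and positive in $L^2(\Omega)$. Moreover, $\norm{Av}{2}\simeq\norm{v}{H^2}$ and $\norm{A^{1/2}v}{2}\simeq\norm{v}{H^1}$. This follows from elliptic regularity in $D$, by expanding in the eigenfunctions of $\dz(b\,\dz)$.

Let $\bE_T$ be the space of fields
\[
\begin{gathered}
v\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;\mathrm{Dom}(A))\\
\text{with}\quad\overline v\in H^1(0,T;L^4(D))\cap L^2(0,T;W^{2,4}(D)).
\end{gathered}
\]
Its norm is the sum of these four norms and the norm of $C([0,T];H^1(\Omega))$.

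\begin{df}[Strong solutions]\label{def}
A strong solution on $[0,T]$ is a pair $(\rho,v)$, with $\varphi=\log\rho\in C([0,T];W^{1,4}(D))$ and $v\in\bE_T$, which satisfies \eqref{eq:phi}--\eqref{eq:v} almost everywhere. A strong solution on $[0,T_*)$ is one on $[0,T]$ for every $T<T_*$.
\end{df}

Let $r=|x|$, $e_r=x/r$ and $e_\theta=e_r^\perp$. The pair $(\rho,v)$ is \emph{axisymmetric} if
\[
\rho=\rho(r,t),\qquad v=u(r,z,t)\,e_r+s(r,z,t)\,e_\theta .
\]
The component $s$ is the \emph{swirl}. For such fields $|\nablah v|^2=|\dr u|^2+|\dr s|^2+|v|^2/r^2$. Therefore the radial functions
\[
a(r):=\norm{v(x,\cdot)}{L^2(0,1)},\qquad N(r):=\norm{\nablah v(x,\cdot)}{L^2(0,1)}
\]
satisfy $a\le rN$ and $|a'|\le N$. If $v$ vanishes at $r=1$, then
\begin{equation}\label{radial}
\norm{v}{\infty,2}^2\le2\int_{r_0}^1aN\,dr\le C\norm{\nablah v}{2}^2 .
\end{equation}

The initial data are assumed to be axisymmetric, with
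\begin{equation}\label{data}
\rho_0\in W^{1,\infty}(D),\quad\inf\rho_0>0,\qquad
v_0\in H^2(\Omega),\quad v_0=0\ \text{on }\partial D\times(0,1).
\end{equation}

\begin{thm}\label{main}
Let $\gamma\ge1$, and let $(\rho_0,v_0)$ be axisymmetric and satisfy \eqref{data}. Assume one of the following.
\begin{enumerate}
\item[\rm(A)] $\cT v=\nablah v$, and $D$ is the disc or an annulus.
\item[\rm(B)] $\cT v=\mathcal D(v)$, and $D$ is an annulus.
\item[\rm(C)] $\cT v=\mathcal D(v)$, $D$ is the disc, $f=0$, and $v_0$ has no swirl.
\end{enumerate}
Then \eqref{CPE'}, \eqref{bc} has an axisymmetric strong solution on $[0,\infty)$ with data $(\rho_0,v_0)$. For every $T<\infty$ there is a constant $C_T$ such that
\begin{equation}\label{bounds}
C_T^{-1}\le\rho\le C_T,\qquad|\nablah\rho|+|v|\le C_T\qquad\text{in }\Omega\times[0,T].
\end{equation}
Any strong solution with the same data, axisymmetric or not, coincides with this one.
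\end{thm}

\section{The local problem}\label{sec:local}

On axisymmetric fields, $\dvh\cT$ acts as $\Delta_h$ on $ue_r$, and as $\Delta_h$ or $\frac12\Delta_h$ on $se_\theta$. We use the maximal $L^2(0,T;L^4(D))$ regularity of the Dirichlet heat equation \cite{DHP}. Its trace space
\[
Y=\bigl(L^4(D),\,W^{2,4}(D)\cap W_0^{1,4}(D)\bigr)_{1/2,2}
\]
contains $H^2(D)\cap H^1_0(D)$. Combining this with the $L^2$ theory of $A$, we see that an axisymmetric solution of $\dt V+AV=G$, $V(0)=0$, satisfies
\begin{equation}\label{maxreg}
\norm{V}{\bE_T}\le C\bigl(\norm{G}{L^2(0,T;L^2)}+\norm{\overline G}{L^2(0,T;L^4)}\bigr),
\end{equation}
with $C$ independent of $T\le1$.

\begin{prop}\label{prop:local}
Let $(\rho_0,v_0)$ be axisymmetric, with $\log\rho_0\in W^{1,4}(D)$, $v_0\in H^1(\Omega)$, $v_0=0$ on $\partial D\times(0,1)$, and $\overline v_0\in Y$. Then there is an axisymmetric strong solution with these data on some interval $[0,T]$. If $f=0$ and $v_0$ has no swirl, it can be taken without swirl.
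\end{prop}

\begin{pf}
Let $v^*=e^{-tA}v_0\in\bE_1$. For $\epsilon,T\in(0,1]$, let $\mathcal K$ be the set of axisymmetric $v\in\bE_T$ with $v(0)=v_0$ and $\norm{v-v^*}{\bE_T}\le\epsilon$. For the last assertion, we also require that $v$ have no swirl. By the Aubin--Lions lemma, $\mathcal K$ is a compact convex subset of $L^2(0,T;H^1)$. In this proof, $M$ denotes constants that depend on the data but not on $\epsilon$ or $T$.

Given $v\in\mathcal K$, solve \eqref{eq:phi} by characteristics. Since $\overline v\in L^2(0,T;W^{2,4})$ vanishes on $\partial D$, the solution is radial and lies in $C([0,T];W^{1,4})$, with norm at most $M$. Define $w$ and $\cN$ by \eqref{eq:w} and \eqref{eq:v}. By \eqref{radial},
\[
\norm{v}{L^4(D;L^\infty(0,1))}\le C\norm{\nabla v}{4,2},\qquad
\norm{w}{L^4(D;L^\infty(0,1))}\le C\norm{\nabla v}{4,2}+M .
\]
Hence
\[
\norm{\cN}{2}\le C\norm{\nabla v}{4,2}^2+M\bigl(1+\norm{\nabla v}{4,2}\bigr).
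\]
Integration by parts in $z$ gives
\begin{equation}\label{wavg}
\overline{w\dz v}=\overline{(\dvh\widetilde v+\widetilde v\cdot\nablah\varphi)\,v}.
\end{equation}
Using \eqref{radial} and $\norm{\nablah\overline v}{\infty}\le C\norm{\overline v}{W^{2,4}}^{2/3}\norm{\overline v}{H^1}^{1/3}$, we obtain
\[
\norm{\overline\cN}{4}\le M\bigl(1+\norm{\nabla v}{4,2}+\norm{\overline v}{W^{2,4}}^{2/3}\bigr).
\]
Set $\mathcal Z(v)=\bigl(\int_0^T\norm{\nabla v}{4,2}^4\,dt\bigr)^{1/4}$. By \eqref{sob}, $\mathcal Z(v)\le\mathcal Z(v^*)+C\epsilon$, and $\mathcal Z(v^*)\to0$ as $T\to0$. Let $v^\sharp$ solve $\dt v^\sharp+Av^\sharp=\cN$ with $v^\sharp(0)=v_0$. Then \eqref{maxreg} gives
\[
\norm{v^\sharp-v^*}{\bE_T}\le C\bigl(\mathcal Z(v^*)+\epsilon\bigr)^2+MT^{1/6}.
\]
We choose $\epsilon$ small, and then $T$ small, so that $v\mapsto v^\sharp$ maps $\mathcal K$ into itself.

Suppose that $v_n\to v$ in $\mathcal K$. The corresponding $\varphi_n$ are bounded in $L^\infty(0,T;W^{1,4})\cap H^1(0,T;L^4)$. By uniqueness for \eqref{eq:phi}, $\varphi_n\to\varphi$ uniformly, and $\nablah\varphi_n\to\nablah\varphi$ weakly-$*$ in $L^\infty(0,T;L^4)$. Thus $w_n\rightharpoonup w$ in $L^2$, while $\nabla v_n\to\nabla v$ in $L^2$. It follows that $\cN_n\to\cN$ in the sense of distributions, and so $v_n^\sharp\to v^\sharp$ in $\mathcal K$. Schauder's theorem provides a fixed point.
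\end{pf}

\section{Estimates independent of the lower bound of the density}\label{sec:uniform}

In this section and the next, $(\rho,v)$ is an axisymmetric strong solution on $[0,T_*)$, with $T_*<\infty$ and with data satisfying \eqref{data}. In case (C) it is assumed to have no swirl. Constants may depend on $T_*$, the data and the parameters of the problem, but not on $t<T_*$. The regularity in Definition \ref{def} justifies the computations below.

\begin{prop}\label{prop:uniform}
For $t<T_*$ and $r,r'\in(r_0,1)$,
\begin{equation}\label{rho-bounds}
\rho(r,t)\le C\log\frac er,\qquad
\bigl|\rho^{1/2}(r,t)-\rho^{1/2}(r',t)\bigr|\le C\Bigl|\log\frac r{r'}\Bigr|^{1/2}.
\end{equation}
Suppose in addition that {\rm(A)}, {\rm(B)} or {\rm(C)} holds, or that $s$ is bounded. Then there is a constant $K\ge1$ such that
\begin{equation}\label{v-bound}
|v|\le K\qquad\text{in }\Omega\times[0,T_*).
\end{equation}
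\end{prop}

We prove \eqref{rho-bounds} in section \ref{sec:BD} and \eqref{v-bound} in section \ref{sec:vbound}.

\subsection{The basic energy bound}

Let $H(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$, and $H(\rho)=\rho\log\rho$ if $\gamma=1$. The mass is conserved, and testing the momentum equation with $v$ gives
\[
\frac d{dt}\int\Bigl(\frac12\rho|v|^2+H(\rho)\Bigr)+\int\rho\bigl(|\cT v|^2+b|\dz v|^2\bigr)=0 .
\]
For both stresses,
\begin{equation}\label{diss}
|\cT v|^2\ge|\dr u|^2+\frac{u^2}{r^2}+\frac12\Bigl|\dr s-\frac sr\Bigr|^2 .
\end{equation}
Since $H$ is bounded below, we conclude that
\begin{equation}\label{energy}
\sup_{t<T_*}\int\rho|v|^2+\int_0^{T_*}\!\!\int\rho|\cT v|^2\le C .
\end{equation}

\subsection{The Bresch--Desjardins entropy estimate}\label{sec:BD}

Define
\[
\xi=\dr\varphi,\qquad\ueff=\overline u+\xi,\qquad R=\overline{\widetilde u^{\,2}},\qquad\overline D_t=\dt+\overline u\,\dr .
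\]
The vertical average of the radial momentum equation is
\begin{equation}\label{ubar}
\overline D_t\overline u=\Sigma+\dr\Bigl(\dr\overline u+\frac{\overline u}r\Bigr)+\xi\,\dr\overline u,
\end{equation}
where
\begin{equation}\label{sigma}
\Sigma=-\bigl(\gamma\rho^{\gamma-1}+R\bigr)\xi+\sigma,\qquad
\sigma=-\dr R+\frac{\overline{s^2}-R}{r}+f\overline s .
\end{equation}
Differentiating \eqref{eq:phi} gives $\overline D_t\xi=-\dr(\dr\overline u+\overline u/r)-\xi\,\dr\overline u$. Adding this to \eqref{ubar}, we get
\begin{equation}\label{eff}
\overline D_t\ueff=\Sigma=-\bigl(\gamma\rho^{\gamma-1}+R\bigr)(\ueff-\overline u)+\sigma .
\end{equation}
On compact time intervals the flow of $\overline v$ is bi-Lipschitz. Hence \eqref{eff} holds as an ordinary differential equation along almost every trajectory.

Test \eqref{eff} with $\rho\ueff$, test \eqref{ubar} with $\rho\overline u$, and subtract:
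\[
\frac12\frac d{dt}\int\rho\bigl(\ueff^2-\overline u^2\bigr)
=\int\rho\Bigl(|\dr\overline u|^2+\frac{\overline u^2}{r^2}\Bigr)+\int\rho\,\xi\,\Sigma .
\]
In the last integral, the pressure term is nonpositive. As in \cite{LT19}, the main part of the Reynolds term is handled by completing a square:
\[
-R\xi^2-\xi\,\dr R=-\overline{(\xi\widetilde u+\dr\widetilde u)^2}+\overline{|\dr\widetilde u|^2}\le\overline{|\dr u|^2}.
\]
Next, $\rho\xi=\dr\rho$, and $a(r)$ vanishes at $r=r_0$ and $r=1$. Integration by parts and \eqref{diss} give
\[
\int\rho\,\xi\,\frac{\overline{s^2}-R}r
=2\int\frac\rho r\bigl(\widetilde u\,\dr\widetilde u-s\,\dr s\bigr)\le\int\rho|\cT v|^2,
\]
where we used $-2s\,\dr s/r\le\frac12|\dr s-s/r|^2$. Altogether,
\[
\frac12\frac d{dt}\int\rho\bigl(\ueff^2-\overline u^2\bigr)
\le3\int\rho|\cT v|^2+|f|\,\norm{\rho^{1/2}\xi}{2}\norm{\rho^{1/2}v}{2}.
\]
By \eqref{energy} and Gr\"onwall's inequality,
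\[
\sup_{t<T_*}\int|\nablah\rho^{1/2}|^2\le C .
\]
The Cauchy--Schwarz inequality now gives the second estimate in \eqref{rho-bounds}. By conservation of mass, at each time there is a radius $r'\in[(1+r_0)/2,1)$ with $\rho(r',t)\le C$. This gives the first estimate.

\subsection{The pointwise bound of the horizontal velocity}\label{sec:vbound}

For a function $F$ we write $F_k=(F-k)_+$. The following lemma needs no lower bound of $\rho$ other than positivity.

\begin{lm}[De Giorgi]\label{lm:DG}
Let $\gamma>1$, and let $\rho>0$ satisfy \eqref{rho-bounds}. Suppose that, for all $k\ge k_0$,
\begin{equation}\label{DG-hyp}
E(k):=\sup_{t<T_*}\int\rho F_k^2+\int_0^{T_*}\!\!\int\rho\Bigl(|\nabla F_k|^2+\frac{F_k^2}{r^2}\Bigr)\le C\mu(k),
\end{equation}
where $\mu(k):=\int_0^{T_*}\!\int\rho^{2\gamma-1}\mathbf 1_{\{F>k\}}$. Then $F$ is bounded above.
\end{lm}

\begin{pf}
By \eqref{rho-bounds}, $\mu(k)\le\mu_0$ for some constant $\mu_0\geq1$. Fix $l>k\ge k_0$ and $\eta\in(0,1]$. Put $\delta=\min\{1,2\gamma-2\}$ and $G_t=\{x:r\ge\eta,\ \rho(r,t)\ge\eta\}$.

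Outside $G_t$ we have $r^2\rho^{2\gamma-2}\le C\eta^\delta$. This is clear if $\rho<\eta$, and it follows from the logarithmic bound in \eqref{rho-bounds} if $r<\eta$. The part of $\mu(l)$ coming from this region is therefore at most
\[
C\eta^\delta(l-k)^{-2}\int_0^{T_*}\!\!\int\rho\,\frac{F_k^2}{r^2}\le C\eta^\delta(l-k)^{-2}E(k).
\]

By the second bound in \eqref{rho-bounds}, there is $c>0$ such that $\rho\ge\eta/4$ within distance $c\eta^2$ of $G_t$. Let $\chi=\bigl(1-\mathrm{dist}(x,G_t)/(c\eta^2)\bigr)_+$. Then
\[
\norm{\chi F_k}{2}^2\le C\eta^{-1}\int\rho F_k^2,\qquad
\norm{\chi F_k}{H^1}^2\le C\eta^{-5}\int\rho\bigl(|\nabla F_k|^2+F_k^2\bigr).
\]
We apply the inequality $\norm{G}{10/3}^{10/3}\le C\norm{G}{2}^{4/3}\norm{G}{H^1}^2$ to $G=\chi F_k$ at each time. Since $\rho^{2\gamma-1}\le C\eta^{-1}$ on $G_t$, the remaining part of $\mu(l)$ is at most $C\eta^{-7}(l-k)^{-10/3}E(k)^{5/3}$.

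If $\mu(k)>0$, choose $\eta=(\mu(k)/\mu_0)^{1/21}$. In view of \eqref{DG-hyp},
\[
\mu(l)\le C\bigl((l-k)^{-2}+(l-k)^{-10/3}\bigr)\mu(k)^{1+\delta/21},
\]
and this is trivially true if $\mu(k)=0$. In particular, $\mu(l)\to0$ as $l\to\infty$. The numbers $y_j=\mu(k_*+1-2^{-j})$ satisfy $y_{j+1}\le C2^{10j/3}y_j^{1+\delta/21}$. If $k_*$ is large, then $y_0$ is small, and so $y_j\to0$ by \cite[Chapter II, Lemma 5.6]{LSU}. Thus $\mu(k_*+1)=0$, which means that $F\le k_*+1$.
\end{pf}

When $\gamma=1$, the pressure can be absorbed into the viscous stress. Let $\iota=1$ if $\gamma=1$, and $\iota=0$ otherwise. Set
\[
V=v-\iota x,\qquad\Pi=\rho^\gamma-\iota\rho,\qquad D_t=\dt+v\cdot\nablah+w\dz .
\]
The momentum equation becomes
\begin{equation}\label{eq:V}
\rho D_tV+\rho\bigl(\iota v+fv^\perp\bigr)+\nablah\Pi=\dvh(\rho\,\cT V)+\rho\,\dz(b\,\dz V).
\end{equation}
Let $k_0=\norm{v_0}{\infty}+1$. For each of the functions $F$ below and each $k\ge k_0$, $F_k$ vanishes at $t=0$ and on $\partial D\times(0,1)$. We will show that, for some $c>0$,
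\begin{equation}\label{level}
\frac d{dt}\int\rho F_k^2+c\int\rho\Bigl(|\nabla F_k|^2+\frac{F_k^2}{r^2}\Bigr)\le C\int\frac{\Pi^2}\rho\,\mathbf 1_{\{F>k\}} .
\end{equation}
This implies that $F$ is bounded above. For $\gamma>1$ we apply Lemma \ref{lm:DG}, and for $\gamma=1$ the right-hand side vanishes.

\medskip\noindent{\bf Step 1: Cases (A) and (C).}
In both cases $\cT V=\nablah V$, since the horizontal gradient of a field without swirl is symmetric. Let $F=|V|-(1+|f|)t$, and let $\mathbf e=V/|V|$ where $V\neq0$. We test \eqref{eq:V} with $F_k\mathbf e$. For each derivative $\partial$,
\[
\partial V\cdot\partial(F_k\mathbf e)=|\partial F_k|^2+F_k|V||\partial\mathbf e|^2\ge|\partial F_k|^2+F_k^2|\partial\mathbf e|^2 .
\]
Moreover, $(\iota v+fv^\perp)\cdot\mathbf e\ge-(1+|f|)$, so this term is compensated by the time shift in $F$. For the pressure, we use Young's inequality and
\[
|\dvh(F_k\mathbf e)|\le|\nablah F_k|+\sqrt2\,F_k|\nablah\mathbf e| .
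\]
Finally, $|\nablah\mathbf e|\ge1/r$, because $\mathbf e$ is an axisymmetric unit field. This proves \eqref{level}, and hence \eqref{v-bound}.

\medskip\noindent{\bf Step 2: The radial velocity.}
This step holds for both stresses and both domains. Let $U=u-\iota r$ and $F=\pm U-C_1t$, with $C_1>0$ to be chosen. Testing \eqref{eq:V} with $\pm F_ke_r$ gives
\begin{multline*}
\frac12\frac d{dt}\int\rho F_k^2+\int\rho\Bigl(|\dr F_k|^2+b|\dz F_k|^2\pm\frac{UF_k}{r^2}+C_1F_k\Bigr)\\
=\pm\int\Pi\Bigl(\dr F_k+\frac{F_k}r\Bigr)\pm\int\rho\Bigl(\frac{s^2}r+fs-\iota u\Bigr)F_k .
\end{multline*}
Where $F_k>0$, we have $\pm U\ge F_k+1$ and $\mp\iota u\le1$.

For the lower sign, $-(s^2/r+fs)\le f^2/4$. With $C_1=1+f^2/4$ we obtain \eqref{level}. Therefore
\begin{equation}\label{u-below}
u\ge-K_0
\end{equation}
for some constant $K_0>0$, whatever the size of the swirl.

For the upper sign, suppose that $|s|\le S$. Where $F_k>0$,
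\[
\frac{s^2}r+fs\le\frac U{2r^2}+\frac{S^4}2+|f|S .
\]
With $C_1=1+S^4/2+|f|S$ we again obtain \eqref{level}. Thus \eqref{v-bound} holds whenever the swirl is bounded.

\medskip\noindent{\bf Step 3: The swirl in case (B).}
For the symmetric stress, the angular momentum equation is
\[
D_ts+\frac{us}r+fu=\frac12\Bigl(\dr^2s+\frac{\dr s}r-\frac s{r^2}+\xi\Bigl(\dr s-\frac sr\Bigr)\Bigr)+\dz(b\,\dz s).
\]
The absolute angular velocity $\lambda=s/r+f/2$ therefore satisfies
\begin{equation}\label{lambda}
\rho D_t\lambda+\frac{2\rho u}r\lambda=\frac12\dvh(\rho\nablah\lambda)+\frac\rho r\dr\lambda+\rho\,\dz(b\,\dz\lambda),
\end{equation}
with $\lambda=f/2$ on $\partial D\times(0,1)$. Let
\[
\Lambda(t)=\bigl(\norm{\lambda(0)}{\infty}+|f|\bigr)e^{2K_0t/r_0},\qquad G=(\pm\lambda-\Lambda)_+ .
\]
Where $G>0$, \eqref{u-below} gives $\mp2u\lambda/r\le2K_0G/r_0+\Lambda'$. Testing \eqref{lambda} with $\pm G$, and using $r\ge r_0$, we find
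\[
\frac d{dt}\int\rho G^2\le C\int\rho G^2 .
\]
Hence $G=0$, and $s$ is bounded. By Step 2, \eqref{v-bound} follows. This completes the proof of Proposition \ref{prop:uniform}.

\section{The global a priori estimates}\label{sec:global}

The goal of this section is the following.

\begin{prop}\label{prop:global}
If \eqref{v-bound} holds, then $\sup_{t<T_*}\norm{\nablah\log\rho(t)}{\infty}<\infty$.
\end{prop}

\subsection{The local regularity estimates for $v$}

The next proposition uses no symmetry, and its constant does not depend on $\inf\rho$. We write $B(x_0,\ell)$ for the disc of centre $x_0$ and radius $\ell$, and we set
\[
\Omega(x_0,\ell)=\bigl(B(x_0,4\ell)\cap D\bigr)\times(0,1).
\]

\begin{prop}\label{prop:column}
Let $0<\ell\le1$, and let $(\rho,v)$ be a strong solution on $[t_0-2\ell^2,t_0]$ with
\begin{equation}\label{column-hyp}
|v|\le K_1,\qquad|\nablah\varphi|\le\ell^{-1},\qquad\rho^{\gamma-1}\le K_1\ell^{-1}.
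\end{equation}
Then, for every $x_0$ in the closure of $D$,
\begin{equation}\label{column}
\sup_{t_0-\ell^2\le t\le t_0}\norm{\nabla v}{L^2(\Omega(x_0,\ell))}^2
+\int_{t_0-\ell^2}^{t_0}\norm{\nabla^2v}{L^2(\Omega(x_0,\ell))}^2\,dt\le C,
\end{equation}
where $C$ depends only on $K_1,D,b,f,\gamma$.
\end{prop}

\begin{pf}
Choose smooth functions $\chi_j(x,t)\in[0,1]$, $j=1,2,3$, supported in $B(x_0,8\ell)\times(t_0-2\ell^2,t_0]$, with the following properties:
\begin{itemize}
\item $\chi_j=1$ on the support of $\chi_{j+1}$, for $j=1,2$;
\item $\chi_3=1$ on $B(x_0,4\ell)\times[t_0-\ell^2,t_0]$;
\item $\ell|\nablah\chi_j|+\ell^2|\nablah^2\chi_j|+\ell^2|\dt\chi_j|\le C$.
\end{itemize}
Time integrals and suprema in this proof are over $[t_0-2\ell^2,t_0]$. If $G$ vanishes on $\partial D$, Korn's inequality at each height gives
\begin{equation}\label{korn}
\int_D\cT G:\nablah(\chi_j^2G)\,dx\ge\frac14\int_D\chi_j^2|\nablah G|^2\,dx-C\int_D|\nablah\chi_j|^2|G|^2\,dx .
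\end{equation}

\medskip\noindent{\bf Step 1: The energy.}
Test \eqref{eq:v} with $\chi_1^2v$. By \eqref{eq:w}, $\dvh v+\dz w=\dvh\overline v-\widetilde v\cdot\nablah\varphi$, so that
\[
\int(v\cdot\nablah v+w\dz v)\cdot\chi_1^2v
=-\frac12\int|v|^2\Bigl(v\cdot\nablah\chi_1^2+\chi_1^2\bigl(\dvh\overline v-\widetilde v\cdot\nablah\varphi\bigr)\Bigr).
\]
By \eqref{column-hyp}, this term and the other terms coming from $\cN$ are bounded by
\[
C\ell^{-1}\int\chi_1^2|\nablah v|+C\ell^{-2}|B(x_0,8\ell)| .
\]
With \eqref{korn} and Young's inequality, we get $\frac d{dt}\norm{\chi_1v}{2}^2+c\norm{\chi_1\nabla v}{2}^2\le C$. Therefore
\begin{equation}\label{col1}
\int\norm{\chi_1\nabla v}{2}^2\,dt\le C\ell^2 .
\end{equation}

\medskip\noindent{\bf Step 2: The vertical derivative.}
Let $q=\dz v$, which vanishes on $\partial\Omega$. Test \eqref{eq:v} with $-\chi_2^2\dz(bq)$ and integrate by parts in $z$. The pressure and Coriolis terms drop out, and we obtain
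\begin{multline*}
\frac12\frac d{dt}\int\chi_2^2b|q|^2+\int b\,\cT q:\nablah(\chi_2^2q)+\int\chi_2^2|\dz(bq)|^2\\
=\int\chi_2\dt\chi_2\,b|q|^2+\int\chi_2^2b\,(\cT q\,\nablah\varphi)\cdot q-J,
\end{multline*}
where
\[
J=\int\chi_2^2\Bigl(b\,(q\cdot\nablah v)\cdot q+b\,(v\cdot\nablah q)\cdot q+\frac12\bigl(b\,\dz w-b'w\bigr)|q|^2\Bigr).
\]
We substitute \eqref{eq:w}, and integrate by parts horizontally wherever a horizontal derivative falls on $v$, $\widetilde v$ or $Z$. These three fields are bounded by $2K_1$. Hence
\[
|J|\le C\int\bigl(\chi_2^2|q||\nablah q|+\ell^{-1}\chi_2|q|^2\bigr).
\]
Using \eqref{korn} and Young's inequality, we arrive at
\[
\frac d{dt}\int\chi_2^2b|q|^2+c\norm{\chi_2\nablah q}{2}^2\le C\ell^{-2}\norm{\chi_1q}{2}^2 .
\]
By \eqref{col1}, the quantities $\sup\norm{\chi_2q}{2}^2$ and $\int\norm{\nablah(\chi_2q)}{2}^2dt$ are bounded by $C$. Then \eqref{sob} gives
\begin{equation}\label{col2}
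\sup\norm{\chi_2q}{2}^2+\int\norm{\chi_2q}{4,2}^4\,dt\le C .
\end{equation}

\medskip\noindent{\bf Step 3: The second derivatives.}
The field $U=\chi_3v$ belongs to $\mathrm{Dom}(A)$ for almost every $t$, and it vanishes at the initial time. It solves
\[
\dt U+AU=G-\chi_3wq,\qquad|G|\le C\chi_1\bigl(\ell^{-1}|\nablah v|+\ell^{-2}\bigr).
\]
By \eqref{col1}, $\int\norm{G}{2}^2dt\le C$. From \eqref{eq:w} and \eqref{column-hyp} we have the pointwise bound
\[
|\chi_3w|\le C\norm{\nablah U(x,\cdot)}{L^2(0,1)}+C\ell^{-1}.
\]
Since $\chi_2=1$ on the support of $\chi_3$, \eqref{sob} yields
\[
\norm{\chi_3wq}{2}\le C\norm{A^{1/2}U}{2}^{1/2}\norm{AU}{2}^{1/2}\norm{\chi_2q}{4,2}+C\ell^{-1}\norm{\chi_2q}{2}.
\]
Testing the equation of $U$ with $AU$, we obtain
\[
\frac d{dt}\norm{A^{1/2}U}{2}^2+\norm{AU}{2}^2
\le C\norm{\chi_2q}{4,2}^4\norm{A^{1/2}U}{2}^2+C\norm{G}{2}^2+C\ell^{-2}\norm{\chi_2q}{2}^2 .
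\]
The time interval has length $2\ell^2$, so Gr\"onwall's inequality and \eqref{col2} give \eqref{column}.
\end{pf}

\subsection{The global-in-time estimate for $\nablah\log\rho$}

The symmetry turns \eqref{column} into a pointwise bound of the source $\sigma$ in \eqref{sigma}. Let $\ell_*=1/4$ for the disc, and $\ell_*=\min\{r_0,(1-r_0)/4\}$ for an annulus.

\begin{lm}\label{lm:source}
Assume \eqref{v-bound}. Let $0<\ell\le\ell_*$, let $x_0$ be in the closure of $D$, and set
\[
Q(t)^2=\ell^{-2}\norm{\nablah v}{L^2(\Omega(x_0,\ell))}^2+\norm{\nablah^2v}{L^2(\Omega(x_0,\ell))}^2 .
\]
Then, for almost every $t$ and for all $r\in(r_0,1)$ with $\bigl|r-|x_0|\bigr|\le\ell$,
\begin{equation}\label{source}
|\sigma(r,t)|\le C\bigl(\ell^{-1}+\ell\,Q(t)^2\bigr).
\end{equation}
\end{lm}

\begin{pf}
We have $|\dr R|\le2aN$ and $(\overline{s^2}+R)/r\le a^2/r\le aN$. Hence $|\sigma|\le3aN+|f|K$. The function $N_2(r)=\norm{\nablah^2v(x,\cdot)}{L^2(0,1)}$ is radial, and $|N'|\le N_2$.

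Suppose first that $r\ge\ell$. Choose an interval $I\subset[\max\{r_0,\ell\},1]$ of length $\ell$ which has $r$ as an endpoint. Each circle about the origin with radius in $I$ meets $B(x_0,4\ell)$ in an arc of length at least $\ell$. Thus
\[
N(r)^2\le C\int_I\bigl(\ell^{-1}N^2+\ell N_2^2\bigr)\,dr'\le CQ^2 .
\]
Since $a\le K$, we get $aN\le CQ\le C(\ell^{-1}+\ell Q^2)$.

Suppose now that $r<\ell$. Then $D$ is the disc and $B(0,2\ell)\subset B(x_0,4\ell)$. The argument above, with $I=[\ell,2\ell]$, gives $N(\ell)\le CQ$. Consequently,
\[
aN\le rN(r)^2\le\ell N(\ell)^2+2\int_r^\ell NN_2\,r'\,dr'\le C\ell Q^2 .
\]
\end{pf}

\paragraph{Proof of Proposition \ref{prop:global}}
In \eqref{eff}, the coefficient $\gamma\rho^{\gamma-1}+R$ is nonnegative, and $|\overline u|\le K$. Hence, along almost every trajectory $r(t)$ of $\overline u$, and for $t'\le t<T_*$,
\begin{equation}\label{ode}
|\ueff(r(t),t)|\le\max\bigl\{|\ueff(r(t'),t')|,K\bigr\}+\int_{t'}^t|\sigma(r(\tau),\tau)|\,d\tau .
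\end{equation}
Lemma \ref{lm:source} with $\ell=\ell_*$ shows that $\norm{\sigma}{\infty}\le C(1+\norm{v}{H^2}^2)$. This is integrable on compact subintervals of $[0,T_*)$. Since $\rho_0$ is Lipschitz, \eqref{ode} shows that $\xi$ is bounded on every such subinterval.

Fix $t_1\in(0,T_*)$, and then fix $\ell_0\le\ell_*$ with $3\ell_0^2\le t_1$ and $K\ell_0\le1$. The function
\[
X(t):=\max\Bigl\{\ell_0^{-1},\ \sup_{\tau\le t}\norm{\xi(\tau)}{\infty}\Bigr\}
\]
is finite and nondecreasing on $[0,T_*)$. Let $t_1\le t'<t<T_*$, and put $\ell=1/X(t)$.

We check \eqref{column-hyp} on $[0,t]$. By \eqref{rho-bounds}, $\rho\le C\log(e/\ell)$ for $r\ge\ell$. The same bound holds for $r<\ell$, because there $|\varphi(r)-\varphi(\ell)|\le1$. Thus $\rho^{\gamma-1}\le C\ell^{-1}$, and \eqref{column-hyp} holds with a constant $K_1$ independent of $t$.

Cover $[t',t]$ by the intervals $[t_0-\ell^2,t_0]$, where $t_0=t-j\ell^2\ge t'$ and $j=0,1,\dots$. There are at most $1+(t-t')\ell^{-2}$ of them, and each satisfies $t_0-2\ell^2\ge0$. During one such interval, a trajectory moves by at most $K\ell^2\le\ell$. We apply Proposition \ref{prop:column} and Lemma \ref{lm:source} at a point $x_0$ with $|x_0|=r(t_0)$. The former gives $\int_{t_0-\ell^2}^{t_0}Q^2\,d\tau\le C$, and then the latter gives
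\[
\int_{t_0-\ell^2}^{t_0}|\sigma(r(\tau),\tau)|\,d\tau\le C\ell .
\]
Summing over the intervals, we obtain the linear bound
\[
\int_{t'}^t|\sigma(r(\tau),\tau)|\,d\tau\le C+C(t-t')X(t).
\]
We insert this in \eqref{ode}, for every final time in $[t',t]$, and use $|\xi-\ueff|\le K$. The result is
\[
X(t)\le X(t')+C_2+C_2(t-t')X(t),
\]
where $C_2$ does not depend on $t$ or $t'$. Therefore $X(t)\le2X(t')+2C_2$ whenever $t-t'\le1/(2C_2)$. Finitely many steps of this length cover $[t_1,T_*)$, so $X$ is bounded.
\hfill$\square$

\section{Global existence and uniqueness}\label{sec:proof}

We can now prove Theorem \ref{main}.

\subsection{Global existence}

By Proposition \ref{prop:local} and Zorn's lemma, there is an axisymmetric strong solution on an interval $[0,T_*)$ which has no axisymmetric extension. In case (C), we argue within the class of solutions without swirl.

Suppose that $T_*<\infty$. By Propositions \ref{prop:uniform} and \ref{prop:global}, $v$ and $\nablah\varphi$ are bounded on $[0,T_*)$. Since the mass is conserved, $\varphi$ is bounded as well. We apply Proposition \ref{prop:column} with one fixed small $\ell$, and cover $\Omega\times[T_*/2,T_*)$ by finitely many columns and time intervals. This gives
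\[
v\in L^\infty(0,T_*;H^1)\cap L^2(0,T_*;H^2).
\]
By \eqref{sob} and \eqref{wavg}, it follows that $\cN\in L^2(0,T_*;L^2)$ and $\overline\cN\in L^2(0,T_*;L^4)$. Maximal regularity then yields $v\in\bE_{T_*}$, and \eqref{eq:phi} yields $\varphi\in C([0,T_*];W^{1,4})$.

Thus $(\rho,v)(T_*)$ satisfies the hypotheses of Proposition \ref{prop:local}, and the solution extends beyond $T_*$. This is a contradiction, so $T_*=\infty$. The bounds \eqref{bounds} follow from Propositions \ref{prop:uniform} and \ref{prop:global}, applied on finite time intervals.

\subsection{Uniqueness}

Let $(\rho_2,v_2)$ be the solution just constructed, and let $(\rho_1,v_1)$ be any strong solution on $[0,T]$ with the same data. Put $\psi=\varphi_1-\varphi_2$ and $V=v_1-v_2$. Let $Z_2=\int_0^z\widetilde v_2\,dz'$, and let $h$ be a primitive of $\varphi\mapsto\gamma e^{(\gamma-1)\varphi}$. Subtracting the two systems, we get
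\[
\dt\psi+\overline v_1\cdot\nablah\psi=-\overline V\cdot\nablah\varphi_2-\dvh\overline V,
\]
and
\begin{multline*}
\dt V+v_1\cdot\nablah V+w_1\dz V+fV^\perp-\rho_1^{-1}\dvh(\rho_1\cT V)-\dz(b\,\dz V)\\
=-V\cdot\nablah v_2+W\dz v_2-\nablah\bigl(h(\varphi_1)-h(\varphi_2)\bigr)+\mathcal B\,\nablah\psi,
\end{multline*}
where
\[
W=\int_0^z\bigl(\dvh\widetilde V+\widetilde V\cdot\nablah\varphi_1\bigr)\,dz',\qquad
\mathcal B=\cT v_2+\dz v_2\otimes Z_2 .
\]
Let $\beta=1+\norm{v_2}{H^2}\in L^2(0,T)$. Since $v_2$ is bounded pointwise and in $H^1$, \eqref{sob} gives
\[
\norm{\nabla v_2}{4,2}^2+\norm{\mathcal B}{2}+\norm{\nablah\mathcal B}{2}\le C\beta .
\]

Set $y=\int\rho_1(\psi^2+|V|^2)$, and test the two equations with $\rho_1\psi$ and $\rho_1V$. By Korn's inequality,
\[
y'+c\norm{V}{H^1}^2\le C\norm{\psi}{2}\norm{V}{H^1}+I_1+I_2+I_3+I_4,
\]
where $I_1,\dots,I_4$ come from the four terms on the right-hand side of the equation of $V$. We integrate by parts horizontally in $I_1$, $I_3$ and $I_4$, and we use that $\varphi_1$ is bounded in $W^{1,4}$. By \eqref{sob},
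\[
|I_1|+|I_3|\le Cy^{1/2}\norm{V}{H^1},
\]
and
\[
|I_2|\le C\norm{V}{H^1}\norm{\dz v_2}{4,2}\norm{V}{4,2}\le C\beta^{1/2}y^{1/4}\norm{V}{H^1}^{3/2}.
\]
For $I_4$ we argue as Yudovich \cite{Yud}. Since $\psi$ is bounded, for every $p\ge4$ we have
\begin{align*}
|I_4|&\le C\int|\psi|\bigl(|\nablah\mathcal B||V|+|\mathcal B||\nablah V|+|\nablah\varphi_1||\mathcal B||V|\bigr)\\
&\le C\sqrt p\,\beta\,\norm{\psi}{2p/(p-2)}\norm{V}{H^1}
\le C\sqrt p\,\beta\,y^{1/2-1/p}\norm{V}{H^1}.
\end{align*}
As $y$ is bounded, Young's inequality gives $y'\le Cp\,\beta^2y^{1-2/p}$, with $C$ independent of $p$. Therefore
\[
y(t)\le\Bigl(2C\int_0^t\beta^2\,d\tau\Bigr)^{p/2}.
\]
Letting $p\to\infty$ shows that $y=0$ as long as the quantity in parentheses is less than one. Repeating the argument finitely many times, we get $y=0$ on $[0,T]$. Theorem \ref{main} is proved.

\begin{rmk}\label{rmk:swirl}
{\rm Hypotheses (A)--(C) are used only to obtain \eqref{v-bound}, which by Proposition \ref{prop:uniform} also holds whenever the swirl is bounded. The proof therefore gives the following for the symmetric stress on the disc, with any $f$: an axisymmetric strong solution on $[0,T_*)$, with data as in \eqref{data}, extends beyond $T_*<\infty$ if its swirl is bounded on $\Omega\times[0,T_*)$. We do not know whether this bound always holds. The obstruction is the coefficient $2u/r$ in \eqref{lambda}, which \eqref{u-below} does not control near the axis.}
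\end{rmk}

\end{document}
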